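\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=0.9in]{geometry}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ass}[thm]{Assumption}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\mcO}{\mathcal O}
\newcommand{\mcK}{\mathcal K}
\newcommand{\mcC}{\mathcal C}
\newcommand{\mcR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Existence, Uniqueness and Stability of Viscosity Solutions\\ to the Shape from Ambient Shading Equation}
\author{Claude}
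\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Recovering a matte surface from one image taken under uniform ambient light leads to a Hamilton--Jacobi equation that depends non-locally on the visible part of the sky. We prove a comparison principle for semi-continuous viscosity solutions to this equation in every dimension, together with existence and Lipschitz regularity. In particular, every positive periodic Lipschitz image that attains full brightness comes from exactly one periodic viscosity solution, up to vertical translation. For smooth surfaces we prove a Lipschitz stability estimate. From it we deduce uniqueness in the complete radiosity model, with all interreflections, for non-degenerate reliefs that are sufficiently dark or sufficiently shallow.
\end{abstract}

\section{Introduction}
This article deals with the well-posedness of the non-local Hamilton--Jacobi equation
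\begin{align}\label{ekv:main}
  \mcO\big(\nabla h(x),a[h](x)\big)=f(x),\quad x\in\Omega,
\end{align}
where $\Omega$ is the interior of a closed convex set $Q\subset\R^n$ and $h:Q\to\R$ is unknown. Here $a[h](x)$ is the \emph{horizon} of $h$ at $x$, that is, the function on the unit sphere $S\subset\R^n$ given by
\begin{align*}
  a[h](x,\theta):=\sup\Big\{\frac{h(x+r\theta)-h(x)}{r}:\ r>0,\ x+r\theta\in Q\Big\},
\end{align*}
and, with $\omega_n$ the volume of the unit ball in $\R^n$,
\begin{align*}
  \mcO(p,a):=\frac{1}{\omega_n\sqrt{1+|p|^2}}\int_S\int_{-\infty}^{a(\theta)}\frac{(b-p\cdot\theta)^+}{(1+b^2)^{(n+2)/2}}\,db\,d\theta .
\end{align*}
A ray leaving $(x,h(x))$ with azimuth $\theta$ and slope $b$ is blocked by the surface when $b<a[h](x,\theta)$, and the integrand is Lambert's cosine law. The left-hand side of \eqref{ekv:main} is therefore the fraction of a uniform ambient light that fails to reach the point. It is called ambient occlusion in computer graphics. If interreflections are neglected, $1-f$ is the normalised image of the surface seen from above, and solving \eqref{ekv:main} is the problem of \emph{shape from ambient shading}.

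Under a single distant light source, shape from shading is a local equation whose viscosity theory goes back to \cite{RouyTourin,LRT}. That problem is ill posed. With vertical light $h$ and $-h$ have the same image, and some images come from no smooth surface \cite{HSY}. Well-posedness can be restored by placing the source at the camera and including attenuation \cite{PradosFaugeras,CamilliTozza}, which again gives a local equation.

The problem under diffuse light was raised by Langer and Zucker \cite{LangerZucker}, who approximated the brightness by the solid angle of visible sky; see also \cite{StewartLanger}. The work closest to ours is that of Prados, Jindal and Soatto \cite{PJS}, who formulated the full non-local equation for a graph over a bounded domain. They described an ambiguity on the set of maximal brightness, showed that a $C^1$ solution is determined by its values on this set, and designed a scheme in the framework of Barles and Souganidis \cite{BS}. Convergence in that framework rests on comparison between semi-continuous sub- and supersolutions. To our knowledge such a comparison principle has not been proved for \eqref{ekv:main}, and there is no existence or stability theorem. The theories of monotone non-local fronts in \cite{Cardaliaguet,Slepcev} concern evolution equations and do not cover this stationary problem.

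We settle these questions for locally Lipschitz $f$ with $0\le f<1$. Theorem~\ref{thm:comp} is the comparison principle, both on a bounded domain and for periodic terrain, with no restriction on the slopes. Theorem~\ref{thm:exist} describes the solutions. In the periodic case a solution exists exactly when $f$ has a zero. It is then unique up to a constant, it is Lipschitz, and it depends monotonically and continuously on $f$. No height has to be prescribed. On a bounded domain, for compactly supported $f$, the Lipschitz solutions are parametrised by concave data on $\{f=0\}$.

For $C^1$ surfaces, Theorem~\ref{thm:stab} bounds the relative error in the depth linearly by the relative error in $f$. This estimate lets us include interreflections, whose effect on shape recovery has been studied in \cite{KvD,NIK,StewartLanger}. Theorem~\ref{thm:inter} shows that one image determines a non-degenerate relief in the exact radiosity model, provided that the albedo times the squared amplitude is small. We do not treat deep reliefs of large albedo, nor viscosity solutions for merely continuous $f$.

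The equation is invariant under adding constants to $h$, it is not coercive in the gradient, and the horizon may be attained arbitrarily close to $x$. For eikonal equations one produces a strict subsolution by scaling \cite{IshiiEik}, but stretching a steep surface can make some of its points brighter. Our starting observation is that a sufficiently \emph{convex} change of the height variable does darken a smooth surface. For non-smooth functions this fails when the occluding point is very close. We compensate by a gain extracted from the doubling of variables, in the spirit of Ishii and Lions \cite{IshiiLions}, and a logarithmic change of height keeps the loss below this gain. The same gain replaces coercivity. Interreflections destroy monotonicity. We treat them as a perturbation of the monotone problem and close the estimate in a weighted norm, a device used for quasi-variational inequalities in \cite{Perninge}.

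Section~\ref{sec:prel} contains notation, assumptions and the basic inequality for $\mcO$. Smooth surfaces are treated in Section~\ref{sec:smooth} and viscosity solutions in Section~\ref{sec:general}. The adaptation of half-relaxed limits \cite{BP} and of Perron's method \cite{IshiiPerron} to \eqref{ekv:main} is placed in an appendix.

\section{Preliminaries\label{sec:prel}}
\subsection{Notation}
The dimension $n\geq1$ is arbitrary. When $n=1$, $d\theta$ is the counting measure on $S=\{\pm1\}$.
\begin{itemize}
\item We write $\br z:=\sqrt{1+|z|^2}$ and $\mu(b):=\br b^{-n-2}$, and set
\begin{align*}
  k(p,\theta,b):=\frac{(b-p\cdot\theta)^+\mu(b)}{\omega_n\br p},\qquad F(p,\theta,a):=\int_{-\infty}^a k(p,\theta,b)\,db,
\end{align*}
so that $\mcO(p,a)=\int_SF(p,\theta,a(\theta))d\theta$ for measurable $a:S\to[-\infty,\infty]$.
\item For differentiable $h$ we let $\mcO[h](x):=\mcO(\nabla h(x),a[h](x))$.
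\item $D^+$ and $D^-$ denote the first order super- and subdifferential.
\item $w^*$ and $w_*$ are the upper and lower semi-continuous (u.s.c.\ and l.s.c.) envelopes of $w$, and $\limsup^*$, $\liminf_*$ are the half-relaxed limits, all taken relative to $Q$.
\end{itemize}
With $\nu=(-p,1)/\br p$ and $\omega=(\theta,b)/\br b$ we have $k\,db\,d\theta=\omega_n^{-1}(\nu\cdot\omega)^+d\omega$. The divergence theorem on a half ball and on a wedge of the unit ball of $\R^{n+1}$ then gives the two identities in
\begin{align}\label{ekv:basic}
  0\le k\le\omega_n^{-1}\br b^{-n-1},\qquad \mcO(p,+\infty)=1,\qquad \mcO(p,0)=\tfrac12\big(1-\br p^{-1}\big).
\end{align}
By dominated convergence,
\begin{align}\label{ekv:wall}
  \lim_{|p|\to\infty}\mcO(p,-\ell)>0\quad\text{for every constant }\ell\in\R.
\end{align}
The function $F$ is bounded, continuous and non-decreasing in $a$, and it vanishes exactly when $a\le p\cdot\theta$. From
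\begin{align}\label{ekv:F-q}
  F(p,\theta,p\cdot\theta+q)=\frac1{\omega_n\br p}\int_0^{q^+}\tau\,\mu(p\cdot\theta+\tau)\,d\tau
\end{align}
we see that $F$ is $C^{1,1}$ in $(p,a)$ on bounded sets, uniformly in $\theta$. Note also that $a[h]\ge0$ when $Q=\R^n$ and $h$ is bounded.

\subsection{Assumptions}
\begin{ass}\label{ass:geom}
One of the following holds.
\begin{enumerate}
\item[{\rm(P)}] $Q=\Omega=\R^n$, and images, solutions and semi-solutions are $\mathbb Z^n$-periodic.
\item[{\rm(B)}] $Q$ is compact and convex with non-empty interior $\Omega$.
\end{enumerate}
\end{ass}
Whenever viscosity solutions are discussed we also impose the following.
\begin{ass}\label{ass:f}
The function $f:\Omega\to[0,1)$ is locally Lipschitz. We set $Z:=\{x\in\Omega:f(x)=0\}\cup\partial Q$.
\end{ass}

\subsection{Viscosity solutions}
For $x\in\Omega$, the horizon $a[h](x)$ is l.s.c.\ in $\theta$ if $h$ is l.s.c., and it is an increasing limit of u.s.c.\ functions if $h$ is u.s.c. In both cases it is measurable.

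\begin{defn}
A bounded u.s.c.\ function $u:Q\to\R$ is a \emph{subsolution} to \eqref{ekv:main} if
\begin{align*}
  \mcO(p,a[u](x))\ge f(x)\quad\text{for all }x\in\Omega,\ p\in D^+u(x).
\end{align*}
A bounded l.s.c.\ function $v:Q\to\R$ is a \emph{supersolution} if
\begin{align*}
  \mcO(p,a[v](x))\le f(x)\quad\text{for all }x\in\Omega,\ p\in D^-v(x).
\end{align*}
A \emph{solution} is a function that is both.
\end{defn}
A solution satisfies \eqref{ekv:main} at each point of differentiability, and bounded classical solutions that are continuous on $Q$ are solutions.

\begin{lem}\label{lem:lsc}
Let $v,v_j$ be uniformly bounded semi-continuous functions on $Q$ with $v\le\liminf_*v_j$. If $y_j\to y\in\Omega$ and $v_j(y_j)\to v(y)$, then $\liminf_j a[v_j](y_j,\theta)\ge a[v](y,\theta)$ for all $\theta$. If also $p_j\to p$, then $\liminf_j\mcO(p_j,a[v_j](y_j))\ge\mcO(p,a[v](y))$.
\end{lem}
\noindent\emph{Proof.} If $y+r\theta\in Q$, convexity provides $r_j\to r$ with $y_j+r_j\theta\in Q$. Passing to the limit in the difference quotients gives the first claim. The second follows from Fatou's lemma.\qed

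\begin{lem}\label{lem:zeros}
Let $v$ be a supersolution and let $x\in\Omega$ satisfy $f(x)=0$. Then there is a $p$ such that $v(z)\le v(x)+p\cdot(z-x)$ for all $z\in Q$. In case {\rm(P)} this means that $v(x)=\sup v$, and conversely $f$ vanishes at every maximum point of a subsolution.
\end{lem}
\noindent\emph{Proof.} Minimising $v+j|\cdot-x|^2$ gives $y_j\to x$ with $v(y_j)\to v(x)$ and $p_j\in D^-v(y_j)$. Then $\mcO(p_j,a[v](y_j))\le f(y_j)\to0$. Since $v$ is bounded and $x\in\Omega$, the horizons $a[v](y_j)$ are uniformly bounded from below. By \eqref{ekv:wall}, $p_j\to p$ along a subsequence. Lemma~\ref{lem:lsc} gives $\mcO(p,a[v](x))=0$. Hence $a[v](x,\theta)\le p\cdot\theta$ for a.e.\ $\theta$, and for all $\theta$ by lower semi-continuity. In case (P), boundedness forces $p=0$. Finally, at a maximum point $x$ of a subsolution we have $f(x)\le\mcO(0,0)=0$.\qed

\subsection{Steepening and occlusion}
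Differentiating $F$ shows that, for $a\ge p\cdot\theta$ and any $e\in\R$,
\begin{align}\label{ekv:identity}
  p\cdot\nabla_pF+e\,\partial_aF=\frac{F}{\br p^2}+\frac1{\omega_n\br p}\int_{p\cdot\theta}^a\big(e\mu(a)-b\mu(b)\big)db.
\end{align}
All the strict inequalities that we need come from this identity.

\begin{lem}\label{lem:dark}
Let $p\in\R^n$ and $\eps\in(0,1]$, and let $a,\hat a$ be measurable functions on $S$ with $\hat a\ge(1+\eps)a$.
\begin{enumerate}[i)]
\item If $|p|\le b_0$ and $a\le b_0$, where $b_0:=\frac12(n+1)^{-1/2}$, then $\mcO((1+\eps)p,\hat a)\ge(1+\eps/3)\,\mcO(p,a)$.
\item Given $P\ge1$ and $c_0>0$, let $N:=\br P^{n+2}$. There is a $\gamma=\gamma(n,P,c_0)\in(0,1)$ with the following property. If $\eps\le\gamma$, $|p|\le P$, $a\le P$, $\mcO(p,a)\ge c_0$ and
\begin{align}\label{ekv:convex-gain}
  \hat a(\theta)\ge a(\theta)+\eps\big(Na(\theta)^+-\gamma\big)\quad\text{whenever }a(\theta)>p\cdot\theta+\gamma,
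\end{align}
then $\mcO((1+\eps)p,\hat a)\ge\mcO(p,a)+\gamma\eps$.
\end{enumerate}
\end{lem}
\noindent\emph{Proof.} i) The function $b\mu(b)$ increases on $[-2b_0,2b_0]$. Hence \eqref{ekv:identity} with $e=a$ gives $\lambda\frac d{d\lambda}F(\lambda p,\theta,\lambda a)\ge\frac12F(\lambda p,\theta,\lambda a)$ for $\lambda\in[1,2]$. It remains to integrate and to use $\sqrt{1+\eps}\ge1+\eps/3$.

ii) We claim that, with $C=C(n,P)$, for every $\theta$
\begin{align}\label{ekv:pointwise}
  F((1+\eps)p,\theta,\hat a)\ge\big(1+\eps\br P^{-2}\big)F(p,\theta,a)-C\gamma\eps .
\end{align}
This is trivial if $a\le p\cdot\theta$. Otherwise $|a|\le P$, and we use monotonicity in $a$ and a first order Taylor expansion, whose remainder is at most $C\eps^2\le C\gamma\eps$. If $a\le p\cdot\theta+\gamma$, we replace $\hat a$ by $(1+\eps)a$ and take $e=a$ in \eqref{ekv:identity}. The integral there is $O(\gamma)$. If $a>p\cdot\theta+\gamma$, we replace $\hat a$ by the right-hand side of \eqref{ekv:convex-gain} and take $e=Na^+$. The integrand in \eqref{ekv:identity} is then non-negative, since $N\mu(a)\ge1$ and $b\mu(b)\le a^+$. This proves \eqref{ekv:pointwise}.

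Integrating over $S$, the increase of $\mcO$ is at least $\eps(c_0\br P^{-2}-C'\gamma)$, which exceeds $\gamma\eps$ for small $\gamma$.\qed

\section{The case of smooth surfaces and the corresponding interreflection problem\label{sec:smooth}}
For $A\ge1$ and a modulus of continuity $\varpi$, let $\mcC(A,\varpi)$ be the set of $h\in C^1(\R^n)$ with
\begin{align*}
  -A\le h\le\sup h=0,\qquad|\nabla h|\le A,\qquad|\nabla h(x)-\nabla h(y)|\le\varpi(|x-y|).
\end{align*}
A \emph{relief} is a function $h\le0$ on $\R^n$ that vanishes outside a given compact convex set $Q$. In this section horizons are computed over all of $\R^n$. For a continuous relief this agrees in $\Omega$ with the definition in case (B). Our first result is the following.

\begin{thm}\label{thm:stab}
There is a $c_*=c_*(n,A,\varpi)>0$ with the following property. Let $u,v\in\mcC(A,\varpi)$ be both periodic or both reliefs. If $0\le\eta\le c_*^2$ and
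\begin{align*}
  (1+\eta)^{-1}\mcO[u]\le\mcO[v]\le(1+\eta)\mcO[u]\quad\text{on }\R^n,
\end{align*}
then $|u-v|\le c_*^{-1}\eta\,\min\{|u|,|v|\}$ on $\R^n$.
\end{thm}

To describe interreflections, let
\begin{align*}
  W_h(x,\theta,r):=\sup_{0<r'\le r}F\Big(\nabla h(x),\theta,\frac{h(x+r'\theta)-h(x)}{r'}\Big).
\end{align*}
This is the cosine-weighted mass of the rays of azimuth $\theta$ that hit the surface within horizontal distance $r$. It is continuous and non-decreasing in $r$, and $W_h(x,\theta,0+)=0$. Set
\begin{align*}
  \mcK_hG(x):=\int_S\int_0^\infty G(x+r\theta)\,W_h(x,\theta,dr)\,d\theta,
\end{align*}
so that $\mcK_h1=\mcO[h]\le1$. The image of a Lambertian surface of albedo $\rho\in(0,1)$ under a sky of unit radiance is the unique bounded solution $B=B_\rho[h]$ to the radiosity equation
\begin{align}\label{ekv:radiosity}
  B=\rho\big(1-\mcO[h]+\mcK_hB\big).
\end{align}
For $0<s\le A$, let $\mcR(A,s)$ be the set of reliefs $h\in C^{1,1}(\R^n)$ such that
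\begin{align}\label{ekv:class-R}
  |h|,\ |\nabla h|,\ \Lip(\nabla h)\le s\qquad\text{and}\qquad s|h|\le A\,\mcO[h].
\end{align}

\begin{thm}\label{thm:inter}
There is a $c=c(n,A,Q)>0$ such that $h\mapsto B_\rho[h]$ is injective on $\mcR(A,s)$ whenever $\rho s^2\le c$.
\end{thm}

\begin{rem}
The last condition in \eqref{ekv:class-R} excludes degenerate contact with the top plane. Let $H$ be a $C^{1,1}$ relief with $|\nabla H|^2\ge c'|H|$ near $\{H=0\}$ for some $c'>0$. By \eqref{ekv:basic}, and since $\mcO[H]$ is continuous and positive on $\{H<0\}$, we have $|H|\le C\mcO[H]$. By \eqref{ekv:F-q}, $\mcO[tH]$ is comparable to $t^2\mcO[H]$ for $0<t\le1$. Thus $tH\in\mcR(A,Ct)$ with $A$ and $C$ independent of $t$. The theorem covers every albedo when $t$ is small, and $t=1$ when the albedo is small.
\end{rem}

\subsection{Proof of Theorem~\ref{thm:stab}}
It suffices to consider $\eta>0$. The theorem then follows by applying the next proposition, with $\eps=\eta/c_*$, to $(u,v)$ and to $(v,u)$.

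\begin{prop}\label{prop:smooth}
There is a $c_*=c_*(n,A,\varpi)>0$ with the following property. Let $u,v\in\mcC(A,\varpi)$ be both periodic or both reliefs and let $0<\eps\le c_*$. Suppose that
\begin{align}\label{ekv:hyp}
  \mcO[v](x)\le(1+c_*\eps)\,\mcO[u](x)
\end{align}
at each $x$ where $\nabla v(x)=\lambda\nabla u(x)$ for some $\lambda\in[1,1+\eps]$. Then $(1+\eps)u\le v$.
\end{prop}
\noindent\emph{Proof.} There is a $c_0=c_0(n,A)>0$ such that $\mcO[u](x)<c_0$ implies $|\nabla u(x)|\le b_0$ and $a[u](x)\le b_0$. Indeed, $a[u]\ge0$ and \eqref{ekv:basic} give $|\nabla u(x)|\le b_0/4$ when $c_0$ is small. Moreover, $a[u](x)$ is $A$-Lipschitz in $\theta$. If it exceeded $b_0$ somewhere, it would exceed $b_0/2$ on a cap of fixed size, and on that cap $F$ would be bounded from below.

Take $N,\gamma$ from Lemma~\ref{lem:dark} with $P=A$, and choose $r_0>0$ with $\varpi(r_0)\le\gamma$. Set
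\begin{align*}
  K:=\frac{N^2}{\gamma r_0},\qquad\phi(t):=\frac{e^{Kt}-1}K,\qquad c_*:=\tfrac14\gamma e^{-KA}.
\end{align*}
For all $t\in\R$ we have $\phi(t)\ge t$ and $\phi(t)\ge Nt^+-N^2/K$. By the first inequality it is enough to show that $u+\eps\phi(u)\le v$.

Suppose not. Then $u+\eps\phi(u)-v$ attains a positive maximum at some $x$. Let $p:=\nabla u(x)$ and $\eps':=\eps e^{Ku(x)}\in[\eps e^{-KA},\eps]$. We have $\nabla v(x)=(1+\eps')p$, so \eqref{ekv:hyp} holds at $x$. Since $v(x)<0=\sup v$, we have $\mcO[v](x)>0$: this follows from \eqref{ekv:basic} if $p\neq0$, and otherwise from the positivity of $a[v](x)$ on a non-empty open set. Hence $\mcO[u](x)>0$.

For $r>0$ and $\theta\in S$ put $t:=u(x+r\theta)-u(x)$. Maximality gives
\begin{align*}
  v(x+r\theta)-v(x)\ge t+\eps'\phi(t).
\end{align*}
In particular $a[v](x)\ge(1+\eps')a[u](x)$. If $b:=t/r>p\cdot\theta+\gamma$, then $r\ge r_0$, and so $a[v](x,\theta)\ge b+\eps'(Nb^+-\gamma)$. Taking the supremum over such $r$ yields \eqref{ekv:convex-gain} with $\eps'$ in place of $\eps$.

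We apply part i) of Lemma~\ref{lem:dark} if $\mcO[u](x)<c_0$, and part ii) otherwise. In both cases $\mcO[v](x)\ge(1+\gamma\eps'/3)\,\mcO[u](x)$, which contradicts \eqref{ekv:hyp}.\qed

\subsection{Proof of Theorem~\ref{thm:inter}}
In this proof $C$ depends only on $n$, $A$ and $Q$.

\emph{Step 1: Dependence of $W_h$ on $h$.} Let $h_1,h_2\le0$ be functions on $\R^n$ that satisfy the first three bounds in \eqref{ekv:class-R}. Fix $x$ and $\theta$ and put
\begin{align*}
  q_i(r):=\frac{h_i(x+r\theta)-h_i(x)}r-\nabla h_i(x)\cdot\theta .
\end{align*}
Since $h_i\le0$, we have $|\nabla h_i|^2\le2s|h_i|$ and $q_i(r)\le\min\{sr,\,|h_i(x)|/r+|\nabla h_i(x)|\}$. Together with \eqref{ekv:F-q} this gives
\begin{align}\label{ekv:q-bound}
  q_i(r)\le\min\big\{sr,\,3\sqrt{s|h_i(x)|}\big\},\qquad\mcO[h_i]\le Cs|h_i|\le Cs^2.
\end{align}
With $w:=h_1-h_2$ and $\bar q:=\max\{q_1^+,q_2^+\}$, formula \eqref{ekv:F-q} also gives
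\begin{align}\label{ekv:W-diff}
  \sup_{r}|W_{h_1}-W_{h_2}|(x,\theta,r)\le C\sup_r\,\bar q(r)\Big(\frac{|w(x)|+|w(x+r\theta)|}r+|\nabla w(x)|\Big).
\end{align}

\emph{Step 2: Regularity of the image.} Let $h\in\mcR(A,s)$. Applying \eqref{ekv:q-bound} and \eqref{ekv:W-diff} to $h$ and a translate of $h$ shows that $W_h$, and thus $\mcO[h]$, is $Cs^2$-Lipschitz in $x$. Both vanish for $x\notin Q$. If $G$ is Lipschitz and vanishes outside $Q$, integration by parts gives, for any two of the functions $W,W'$ above,
\begin{align}\label{ekv:parts}
  \Big|\int_0^\infty G(x+r\theta)\,(W-W')(dr)\Big|\le\diam Q\,\Lip(G)\,\sup_r|W-W'|.
\end{align}
Consequently $\Lip(\mcK_hG)\le Cs^2\Lip(G)$.

By \eqref{ekv:radiosity}, the function $G:=1-B_\rho[h]/\rho$ solves
\begin{align}\label{ekv:G}
  G=(1-\rho)\,\mcO[h]+\rho\,\mcK_hG .
\end{align}
When $\rho s^2$ is small, the Neumann series shows that $G\ge0$, that $G$ vanishes outside $Q$, and that $\sup G+\Lip(G)\le C(1-\rho)s^2$. Since $0\le\mcK_hG\le\mcO[h]\sup G$, we may also assume that
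\begin{align}\label{ekv:G-O}
  (1-\rho)\,\mcO[h]\le G\le2(1-\rho)\,\mcO[h].
\end{align}

\emph{Step 3: Contraction.} Suppose that $h_1,h_2\in\mcR(A,s)$ have the same image, and hence the same $G$. By \eqref{ekv:class-R}, \eqref{ekv:G-O} and \eqref{ekv:q-bound},
\begin{align*}
  s|h_1|\le A\mcO[h_1]\le2A\mcO[h_2]\le Cs|h_2|,
\end{align*}
and symmetrically. The least $\eps_*\ge0$ with $|w|\le\eps_*\min\{|h_1|,|h_2|\}$ therefore satisfies $\eps_*\le C_0=C_0(n,A,Q)$.

Let $x$ satisfy $\nabla h_2(x)=\lambda\nabla h_1(x)$ with $1\le\lambda\le1+\eps_*$, and put $z:=|h_1(x)|$. If $q_i(r)>0$ for some $i$, then
\begin{align*}
  |h_i(x+r\theta)|\le|h_i(x)|+r|\nabla h_i(x)|\le C(z+r\sqrt{sz}).
\end{align*}
Hence the right-hand side of \eqref{ekv:W-diff} is at most
\begin{align*}
  C\eps_*\sup_r\,\min\{sr,\sqrt{sz}\}\,\big(z/r+\sqrt{sz}\big)\le C\eps_*sz\le C\eps_*\,\mcO[h_1](x).
\end{align*}
By \eqref{ekv:G} and \eqref{ekv:parts},
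\begin{align*}
  \mcO[h_2](x)-\mcO[h_1](x)=\frac\rho{1-\rho}\big(\mcK_{h_1}G-\mcK_{h_2}G\big)(x)\le C\rho s^2\eps_*\,\mcO[h_1](x).
\end{align*}
Assume that $\eps_*>0$ and let $\eps:=\eps_*\min\{1/2,c_*/C_0\}$, where $c_*$ corresponds to $\varpi(r)=Ar$. If $\rho s^2$ is small, Proposition~\ref{prop:smooth} gives $(1+\eps)h_1\le h_2$. By symmetry $(1+\eps)h_2\le h_1$. Thus $\eps_*\le\eps\le\eps_*/2$, a contradiction.\qed

\section{The general setting\label{sec:general}}
We now drop all smoothness of the surface and work under Assumptions~\ref{ass:geom} and~\ref{ass:f}.

\begin{thm}\label{thm:comp}
Let $u$ be a subsolution and $v$ a supersolution to \eqref{ekv:main}.
\begin{enumerate}[i)]
\item In case {\rm(P)}, $u-\sup u\le v-\sup v$.
\item In case {\rm(B)}, if $u\le v$ on $Z$ then $u\le v$ on $Q$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:exist}
\begin{enumerate}[i)]
\item In case {\rm(P)}, equation \eqref{ekv:main} has a solution if and only if $f$ has a zero. There is then exactly one solution $h_f$ with $\max h_f=0$. It is Lipschitz and $\{h_f=0\}=Z$. On the set of such $f$, the map $f\mapsto h_f$ is order reversing and continuous for the uniform norm.
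\item In case {\rm(B)}, let $f$ have compact support in $\Omega$. For every concave Lipschitz $\psi:Q\to\R$ there is exactly one solution that equals $\psi$ on $Z$, and it is Lipschitz. Every Lipschitz solution arises in this way.
\end{enumerate}
\end{thm}

\subsection{Some preliminary estimates}
In case (B) we first extend $v$ beyond $Q$ without creating new shadows.

\begin{lem}\label{lem:ext}
In case {\rm(B)}, let $v$ be bounded and l.s.c.\ on $Q$, let $g:\R^n\to\R$ be Lipschitz with $g\le v$ on $\partial Q$, and let $\Omega'\Subset\Omega$ be open. Put $\tilde v:=v$ in $\Omega$ and $\tilde v:=g-\Lambda\dist(\cdot,Q)$ outside $\Omega$. Then $\tilde v$ is l.s.c.\ and, for large $\Lambda$,
\begin{align}\label{ekv:ext}
  \tilde v(y+r\theta)-v(y)\le r\,a[v](y,\theta)\quad\text{for all }y\in\Omega',\ \theta\in S,\ r>0.
\end{align}
\end{lem}
\noindent\emph{Proof.} Lower semi-continuity follows from $g\le v$ on $\partial Q$. Let $d_1:=\dist(\Omega',\partial Q)$ and let $z=y+r_0\theta\in\partial Q$. A supporting hyperplane at $z$ shows that $\dist(z+\tau\theta,Q)\ge\tau d_1/\diam Q$ for $\tau\ge0$. Also, $a:=a[v](y,\theta)\ge-\osc v/d_1$. For large $\Lambda$ we thus get $\tilde v(z+\tau\theta)\le v(z)+\tau a\le v(y)+(r_0+\tau)a$.\qed\\

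In the rest of this subsection $u$ is a subsolution and $v$ is a supersolution. In case (B), $\tilde v$ is an extension as in the lemma. In case (P) we set $\tilde v:=v$ and $\Omega':=\R^n$, and understand convergence of points modulo $\mathbb Z^n$. Let
\begin{align*}
  M:=\max_Q(u-\tilde v),\qquad\Gamma:=\{x\in Q:u(x)-\tilde v(x)=M\}.
\end{align*}
Let $u_\delta$ be u.s.c.\ functions (periodic in case (P)) that tend uniformly to $u$ as $\delta\to0$. Let $(x,y)$ maximise
\begin{align}\label{ekv:doubling}
  u_\delta(x)-\tilde v(y)-\frac{|x-y|^2}{2\delta}\quad\text{over }Q\times\R^n,
\end{align}
and put $\hat p:=(x-y)/\delta$. By the usual semi-continuity argument, $\delta|\hat p|^2\to0$, and every sequence $\delta\to0$ has a subsequence along which
\begin{align}\label{ekv:conv}
  x,y\to\bar x\in\Gamma,\qquad u(x)\to u(\bar x),\qquad\tilde v(y)\to\tilde v(\bar x).
\end{align}
We have $\hat p\in D^-\tilde v(y)$, and $\hat p\in D^+u_\delta(x)$ if $x\in\Omega$. For $x+r\theta\in Q$ and $\sigma\in\R$, maximality gives
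\begin{align}\label{ekv:key}
  \tilde v\big(y+(r-\delta\sigma)\theta\big)-\tilde v(y)\ge u_\delta(x+r\theta)-u_\delta(x)-\delta\big(\sigma\,\hat p\cdot\theta+\tfrac12\sigma^2\big).
\end{align}
When $y\in\Omega'$, the choices $\sigma=0$ and $\sigma=r/\delta$ yield
\begin{align}\label{ekv:two}
  a[v](y)\ge a[u_\delta](x),\qquad\frac{u_\delta(x+r\theta)-u_\delta(x)}r\le\hat p\cdot\theta+\frac r{2\delta}.
\end{align}
Other choices of $\sigma$ improve on the first inequality. This is the gain mentioned in the introduction.

\begin{prop}\label{prop:lip}
Suppose that each $\bar x\in\Gamma$ satisfies one of the following:
\begin{enumerate}[a)]
\item $\tilde v$ is Lipschitz near $\bar x$;
\item we are in case {\rm(P)} and $f(\bar x)<1/2$;
\item we are in case {\rm(P)} and $v(\bar x)<\sup v$;
\item we are in case {\rm(B)} and $\bar x\in\Omega'$.
\end{enumerate}
Then there is a $P\geq 1$ such that $u(x)-\tilde v(y)\le M+P|x-y|$ on $Q\times\R^n$.
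\end{prop}
\noindent\emph{Proof.} Take $u_\delta=u$ and let $m(\delta)$ be the maximum in \eqref{ekv:doubling}. It suffices to find $P_0$ and $\delta_0$ such that $|\hat p|\le P_0$ for $\delta\le\delta_0$. Indeed, then $m(\delta)-m(\delta/2)\le\delta P_0^2/2$, and since $m(0+)=M$ we get $m(\delta)\le M+P_0^2\delta$. The choice $\delta=|x-y|$ gives the claim for $0<|x-y|\le\delta_0$. For the remaining pairs it follows from the linear growth of $\tilde v$.

Suppose, then, that $|\hat p|\to\infty$ along a sequence that satisfies \eqref{ekv:conv}. This is impossible under a). It is also impossible under b), because $\mcO(\hat p,0)\le f(y)$. Assume c) or d), and write $a:=a[u](x)$ and $\hat a:=a[v](y)\geq a$. With $L$ a Lipschitz constant of $f$ near $\bar x$, the viscosity inequalities give
\begin{align}\label{ekv:gap}
  \mcO(\hat p,\hat a)-\mcO(\hat p,a)\le f(y)-f(x)\le L\delta|\hat p|.
\end{align}

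For $\beta\in(0,1)$, let $\alpha:=2\beta$ in case (P) and $\alpha:=-1/\beta$ in case (B), and set
\begin{align*}
  \Theta:=\big\{\theta\in S:\ -\hat p\cdot\theta\ge\beta|\hat p|,\ \ \alpha\le\hat a(\theta)\le1/\beta\big\}.
\end{align*}
We claim that, for a suitable $\beta$, the measure of $\Theta$ stays bounded away from zero. The supersolution inequality reads
\begin{align*}
  \int_S\int_{\hat a(\theta)}^\infty k(\hat p,\theta,b)\,db\,d\theta\ge1-f(y),
\end{align*}
and the right-hand side tends to $1-f(\bar x)>0$. The inner integrals are uniformly bounded. It is therefore enough to show that the contribution of $S\setminus\Theta$ vanishes when first $\delta\to0$ and then $\beta\to0$. There are three parts.
\begin{itemize}
\item Where $\hat a>1/\beta$, the inner integral is $O(\beta^n)$ by \eqref{ekv:basic}.
\item Where $-\hat p\cdot\theta<\beta|\hat p|$, we have $k\le\omega_n^{-1}(|b|/|\hat p|+\beta)\mu(b)$.
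\item By Lemma~\ref{lem:lsc}, the upper limit of the measure of $\{\hat a<\alpha\}$ is at most the measure of $\{a[v](\bar x)\le\alpha\}$. In case (B) the latter set is empty for small $\beta$. In case (P), Kronecker's theorem shows that a.e.\ ray from $\bar x$ meets the non-empty open periodic set $\{v>v(\bar x)\}$. Thus $a[v](\bar x)>0$ a.e., and the measure tends to zero with $\beta$.
\end{itemize}
This proves the claim, and we fix $\beta$.

Let $\theta\in\Theta$ and $q:=-\hat p\cdot\theta\ge\beta|\hat p|$. Consider any $r$ such that $b:=(u(x+r\theta)-u(x))/r\ge\hat a(\theta)-\beta$. Then $r\le r_1$, where $r_1:=1+\osc u/\beta$ in case (P) and $r_1:=\diam Q$ in case (B). For small $\delta$ we have $b\ge-2/\beta\ge-q/4$, so \eqref{ekv:two} gives $r>\delta q$. Now \eqref{ekv:key} with $\sigma=q$ and \eqref{ekv:ext} imply
\begin{align*}
  \hat a(\theta)\ge\frac{rb+\delta q^2/2}{r-\delta q}=b+\frac{\delta q\,(b+q/2)}{r-\delta q}\ge b+\frac{\delta q^2}{4r_1}.
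\end{align*}
Since $\delta q^2\to0$, it follows that $a\le\hat a-\delta\beta^2|\hat p|^2/(4r_1)$ on $\Theta$ for small $\delta$. Moreover, $k(\hat p,\theta,b)$ is bounded away from zero for $\theta\in\Theta$ and $|b|\le2/\beta$. The left-hand side of \eqref{ekv:gap} is thus at least $c\,\delta|\hat p|^2$ with $c>0$. This contradicts $|\hat p|\to\infty$.\qed

\subsection{Proof of Theorem~\ref{thm:comp}}
In case (P) we normalise so that $\sup u=\sup v=0$. In both cases we assume that $M:=\max_Q(u-v)>0$, with set of maximum points $\Gamma$, and seek a contradiction.

\emph{Step 1: Reduction.} In case (P) we have $v\le-M$ on $\Gamma$, so $f>0$ on $\Gamma$ by Lemma~\ref{lem:zeros}. In case (B), $\Gamma$ is a compact subset of $Q\setminus Z$. The Lipschitz functions $g_j:=\min_{z\in\partial Q}\{v(z)+j|\cdot-z|\}$ increase to $v$ on $\partial Q$. By compactness, $u-g_j<M$ on $\partial Q$ for some $j$. We apply Lemma~\ref{lem:ext} with $g=g_j$ and $\Omega'\supset\Gamma$. Passing from $v$ to $\tilde v$ changes neither $M$ nor $\Gamma$.

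In both cases Proposition~\ref{prop:lip} gives
\begin{align}\label{ekv:one-sided}
  u(x)-\tilde v(y)\le M+P|x-y|\quad\text{on }Q\times\R^n.
\end{align}
On a neighbourhood of $\Gamma$, $f$ is $L$-Lipschitz and $f\ge c_0>0$.

\emph{Step 2: A logarithmic change of height.} Let $P_1:=2P+2$ and $P_2:=(1+P)(1+P_1)$. Take $N$ and $\gamma$ from Lemma~\ref{lem:dark} for the data $(P_2,c_0)$. With $c_s:=s-1-\log s$, choose first $\kappa\in(0,1]$ and then $\eta>0$ such that
\begin{align}\label{ekv:choice}
  \kappa\max\{c_N,\,c_{\gamma/P_2}\}\le\tfrac12\gamma^2,\qquad LP_1\,\eta\,e^{P^2/(2\kappa)}<\gamma\kappa .
\end{align}
Let $z^*:=\max_\Gamma u$. Define $\Psi(z):=-\log(z^*+\eta-z)$ as long as $z^*+\eta-z\ge\eta/(2N)$, and continue $\Psi$ affinely to a convex increasing $C^1$ function on $\R$. Suppose that $d:=z^*+\eta-z\ge\eta/2$ and $0<s\le N$. The tangent to $\Psi$ of slope $s/d$ then gives
\begin{align}\label{ekv:tangent}
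  \Psi(z+t)-\Psi(z)\ge\frac{st}d-c_s\quad\text{for all }t\in\R.
\end{align}

We use \eqref{ekv:doubling} with $u_\delta:=u+\kappa\delta\,\Psi(u)$. By \eqref{ekv:conv}, for small $\delta$ the points $x,y$ are close to $\Gamma$ and $d:=z^*+\eta-u(x)\ge\eta/2$. Compare $(x,y)$ with $(x^*,x^*)$, where $x^*\in\Gamma$ and $u(x^*)=z^*$, and use \eqref{ekv:one-sided}. This gives
\begin{align*}
  \tfrac12|\hat p|^2+\kappa\log(d/\eta)\le\delta^{-1}\big(u(x)-v(y)-M\big)\le P|\hat p|.
\end{align*}
Since $\kappa\log(d/\eta)\ge-1$, we conclude that
\begin{align}\label{ekv:bounds}
  |\hat p|\le P_1,\qquad d\le\eta\,e^{P^2/(2\kappa)},\qquad u(x)-v(y)\ge M-\delta.
\end{align}
Put $\eps:=\kappa\delta/d$, which is at most $\gamma$ for small $\delta$. The map $z\mapsto z+\kappa\delta\Psi(z)$ is an increasing $C^1$ diffeomorphism with derivative $1+\eps$ at $u(x)$. Hence $p:=\hat p/(1+\eps)\in D^+u(x)$.

\emph{Step 3: The two horizons.} Let $a:=a[u](x)$ and $\hat a:=a[v](y)$. We verify the hypotheses of Lemma~\ref{lem:dark}~ii). For $x+r\theta\in Q$ write $b:=(u(x+r\theta)-u(x))/r$ and $b_s:=(1+s\eps)b$. By \eqref{ekv:tangent},
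\begin{align}\label{ekv:increment}
  u_\delta(x+r\theta)-u_\delta(x)\ge rb_s-\kappa\delta c_s,\qquad0<s\le N.
\end{align}
Since $c_1=0$, \eqref{ekv:two} gives
\begin{align}\label{ekv:s-one}
  \hat a\ge(1+\eps)a,\qquad b_1\le\hat p\cdot\theta+\frac r{2\delta}.
\end{align}
In particular $b\le P_1+1$ when $r\le\delta$. When $r\ge\delta$, \eqref{ekv:one-sided} and \eqref{ekv:bounds} give $rb\le\delta+P(r+P_1\delta)\le P_2r$. Thus $a\le P_2$.

Suppose now that $b>p\cdot\theta+\gamma$, so that $|b|\le P_2$. Take $s=N$ if $b\ge0$ and $s=\gamma/P_2$ if $b<0$. In both cases
\begin{align*}
  b_s\ge b_1\ge\hat p\cdot\theta+\gamma\qquad\text{and}\qquad b_s\ge b+\eps(Nb^+-\gamma).
\end{align*}
By \eqref{ekv:s-one}, $r\ge2\gamma\delta$. We use \eqref{ekv:key} with $\sigma=\gamma$, followed by \eqref{ekv:increment} and \eqref{ekv:choice}, to get
\begin{align*}
  \tilde v\big(y+(r-\gamma\delta)\theta\big)-v(y)-(r-\gamma\delta)b_s\ge\delta\big(\gamma(b_s-\hat p\cdot\theta)-\tfrac12\gamma^2-\kappa c_s\big)\ge0.
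\end{align*}
By \eqref{ekv:ext}, $\hat a(\theta)\ge b_s\ge b+\eps(Nb^+-\gamma)$. Taking the supremum over such $r$ gives \eqref{ekv:convex-gain}.

\emph{Step 4: Conclusion.} We have $\mcO(p,a)\ge f(x)\ge c_0$. Lemma~\ref{lem:dark}~ii) and the supersolution inequality give
\begin{align*}
  f(y)\ge\mcO(\hat p,\hat a)\ge\mcO(p,a)+\gamma\eps\ge f(x)+\gamma\kappa\delta/d.
\end{align*}
On the other hand, $f(y)-f(x)\le LP_1\delta$. Hence $\gamma\kappa\le LP_1d$, which contradicts \eqref{ekv:choice} and \eqref{ekv:bounds}.\qed

\subsection{Proof of Theorem~\ref{thm:exist}}
In case (P), a zero of $f$ is necessary by Lemma~\ref{lem:zeros}. We assume that one exists and put $\psi:=0$. In both cases uniqueness follows from Theorem~\ref{thm:comp}.

\emph{Step 1: A barrier.} Let $\ell:=\Lip(\psi)$ and $d:=\dist(\cdot,Z)$. We show that $\underline u:=\psi-\Lambda d$ is a subsolution for large $\Lambda$. There is nothing to check on $Z$, so let $x\notin Z$ and $p\in D^+\underline u(x)$.

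Moving towards a nearest point of $Z$ shows that $|p|\ge\Lambda-\ell$. Moreover $a[\underline u](x)\ge-\ell$, in case (B) because $\underline u=\psi$ on $\partial Q$. By \eqref{ekv:wall} there is a $c>0$ such that $\mcO(p,a[\underline u](x))\ge c$ for all large $\Lambda$. Choose $d_0>0$ with $f\le c$ on $\{d\le2d_0\}$. This settles the points where $d(x)\le2d_0$.

For a.e.\ $\theta$ there is a finite $r(\theta)$ such that every ray in $Q$ of direction $\theta$ meets $\{d\le d_0\}$ within distance $r(\theta)$. In case (B) take $r(\theta)=\diam Q$. In case (P) take the least integer for which a segment of that length and direction is $d_0$-dense modulo $\mathbb Z^n$. If $d(x)>2d_0$, then $a[\underline u](x,\theta)\ge\Lambda d_0/r(\theta)-\ell$. By \eqref{ekv:basic} and dominated convergence, $\mcO(p,a[\underline u](x))\to1$ as $\Lambda\to\infty$, uniformly in such $x$ and $p$. Since $\max f<1$, the claim follows.

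\emph{Step 2: Existence.} Proposition~\ref{prop:perron} gives a subsolution $h$ with $\underline u\le h\le\psi$ such that $h_*$ is a supersolution. On $Z$ we have $h=h_*=\psi$, and in case (P) both functions have supremum $0$. Theorem~\ref{thm:comp} gives $h\le h_*$, so $h$ is a solution. In case (P), $\{h=0\}=Z$ by Lemma~\ref{lem:zeros}.

\emph{Step 3: Lipschitz continuity.} We apply Proposition~\ref{prop:lip} with $u=v=h$ and $M=0$. In case (P), b) holds on $Z$ and c) holds elsewhere. In case (B), let $g$ be a Lipschitz extension of $\psi$ and let $\Omega'\supset\supp f$. Then d) holds on $\supp f$ and a) holds elsewhere.

\emph{Step 4: The remaining claims.} In case (B), let $h$ be a Lipschitz solution. Lemma~\ref{lem:zeros} provides a supporting affine function at each point of $Z\cap\Omega$, with slope at most $\Lip(h)$. The infimum of these functions is concave and Lipschitz. It equals $h$ on $Z\cap\Omega$, and hence on $Z$ by continuity.

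In case (P), if $f_1\ge f_2$ then $h_{f_1}$ is a subsolution for $f_2$, so $h_{f_1}\le h_{f_2}$. Finally, let $f_j\to f$ uniformly. The sequence is equicontinuous and $\sup_j\max f_j<1$, so $\Lambda$ in Step 1 can be chosen independently of $j$. If $z_j$ is a zero of $f_j$, then $-\Lambda\dist(\cdot,z_j+\mathbb Z^n)\le h_{f_j}\le0$. Both half-relaxed limits of $h_{f_j}$ are therefore bounded. Along any subsequence for which $z_j$ converges modulo $\mathbb Z^n$, both have supremum $0$. For such a subsequence, Lemma~\ref{lem:relaxed} and Theorem~\ref{thm:comp} give $\limsup^*h_{f_j}\le h_f\le\liminf_*h_{f_j}$. Hence $h_{f_j}\to h_f$ uniformly.\qed

\begin{rem}
It is not enough to require \eqref{ekv:main} almost everywhere. Let $n=2$ and $\vartheta\in(0,\pi/2)$, and in case (B) fill $\Omega$, up to a null set, with disjoint open discs. Below each disc carve a spherical cap whose rim has inclination $\vartheta$. The result is a Lipschitz relief. A cosine-distributed ray from a point of a sphere ends at a uniformly distributed point of that sphere, so $\mcO[h]=(1-\cos\vartheta)/2$ a.e., whatever the packing. By Theorem~\ref{thm:comp}, at most one of these reliefs is a viscosity solution.
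\end{rem}

\appendix
\section{Half-relaxed limits and Perron's method}

\begin{lem}\label{lem:relaxed}
Let $f_j\to f$ locally uniformly, and let $u_j$ (resp.\ $v_j$) be uniformly bounded subsolutions (resp.\ supersolutions) for $f_j$. Then $\bar u:=\limsup^*u_j$ is a subsolution and $\underline v:=\liminf_*v_j$ is a supersolution for $f$.
\end{lem}
\noindent\emph{Proof.} Let $\varphi\in C^1$ be such that $\bar u-\varphi$ has a strict local maximum at $x\in\Omega$, and put $p:=\nabla\varphi(x)$. Along a subsequence, $u_j-\varphi$ attains its maximum over a fixed ball around $x$ at points $x_j\to x$ with $u_j(x_j)\to\bar u(x)$.

Fix $\theta$ and consider quotients $(u_j(x_j+r_j\theta)-u_j(x_j))/r_j$ with $r_j\to r\in[0,\infty]$. Their upper limit is at most $p\cdot\theta$ if $r=0$, and at most $a[\bar u](x,\theta)$ if $0<r<\infty$. If $r=\infty$, we are in case (P) and the limit is $0\le a[\bar u](x,\theta)$. Therefore
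\begin{align*}
  \limsup_ja[u_j](x_j,\theta)\le\max\{a[\bar u](x,\theta),\,p\cdot\theta\}.
\end{align*}
Since $F(p,\theta,\max\{a,p\cdot\theta\})=F(p,\theta,a)$ and $F$ is bounded, Fatou's lemma gives $\mcO(p,a[\bar u](x))\ge f(x)$.

For $\underline v$ we choose minimum points in the same way and apply Lemma~\ref{lem:lsc}.\qed

\begin{prop}\label{prop:perron}
Let $\psi$ be concave and Lipschitz, with $\psi=0$ in case {\rm(P)}, and let $\underline u\le\psi$ be a subsolution. Then there is a subsolution $h$ with $\underline u\le h\le\psi$ such that $h_*$ is a supersolution.
\end{prop}
\noindent\emph{Proof.} If $u\le u'$ and $u(x)=u'(x)$, then $D^+u'(x)\subset D^+u(x)$ and $a[u'](x)\ge a[u](x)$. So the subsolution inequality at $x$ passes from $u$ to $u'$.

Let $h$ be the supremum of all subsolutions between $\underline u$ and $\psi$. Given $x\in\Omega$, choose such subsolutions $u_j$ and points $x_j\to x$ with $u_j(x_j)\to h^*(x)$. By Lemma~\ref{lem:relaxed}, $\limsup^*u_j$ is a subsolution. It lies below $h^*$ and equals $h^*$ at $x$. Hence $h^*$ is a subsolution, and $h=h^*$.

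Suppose that $h_*$ is not a supersolution. Then some $\varphi\in C^1$ touches $h_*$ locally from below at a point $x_0\in\Omega$ where
\begin{align}\label{ekv:fail}
  \mcO\big(\nabla\varphi(x_0),a[h_*](x_0)\big)>f(x_0).
\end{align}
If $h_*(x_0)=\psi(x_0)$, then $\varphi$ also touches the concave function $\psi$ from below. This gives $a[h_*](x_0,\theta)\le\nabla\varphi(x_0)\cdot\theta$, so the left-hand side of \eqref{ekv:fail} vanishes, which is impossible. Thus $h_*(x_0)<\psi(x_0)$.

Let $\varphi_\tau:=\varphi+\tau^2/4-|\cdot-x_0|^2$. Define $h_\tau:=\max\{h,\varphi_\tau\}$ on the ball of radius $\tau$ around $x_0$, repeat this periodically in case (P), and let $h_\tau:=h$ elsewhere. For small $\tau$, the function $h_\tau$ is u.s.c., satisfies $h\le h_\tau\le\psi$, and differs from $h$. It is therefore not a subsolution.

By the first paragraph, the inequality can fail only at a point $x_\tau$ where $h_\tau=\varphi_\tau>h$. The only possible element of $D^+h_\tau(x_\tau)$ is then $\nabla\varphi_\tau(x_\tau)$. So $\mcO(\nabla\varphi_\tau(x_\tau),a[h_\tau](x_\tau))<f(x_\tau)$. As $\tau\to0$ we have $x_\tau\to x_0$ and $h_\tau(x_\tau)\to h_*(x_0)$. Lemma~\ref{lem:lsc} with $v=h_*$ now contradicts \eqref{ekv:fail}.\qed

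\end{document}
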